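\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Bet}{Beta}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[The Singularity of Simultaneous Binary Collisions]{On the Exact Singularity of the Block Map at Simultaneous Binary Collisions in the $N$-Body Problem}
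\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The block map of a simultaneous binary collision in the planar 4-body problem is known to be precisely $C^{8/3}$. In this paper the singularity behind this exponent is studied for all masses, any number of bodies and binaries, and every dimension $d\geq2$. The pointwise order of the block map is found at every collision orbit. It is $11/3$ if the quadrupole interactions between the binaries vanish, and $8/3$ otherwise. For two binaries, one weighted blow-up removes all fractional powers and makes the map $C^{17}$. It does not make it $C^{18}$, because a term $\rho^{18}\log\rho$ is present at every collision orbit. As a consequence, no sequence of blow-ups and ramified coverings makes the block map smooth.
\end{abstract}
\maketitle

\section{Introduction}

Whether the flow of the $N$-body problem can be continued through a collision is one of the oldest questions in celestial mechanics. An isolated binary collision is removed by the ramified change of variables of Levi-Civita \cite{LC}. The map that carries orbits past it, the \emph{block map} of Conley and Easton \cite{CE,Ea}, is analytic. At a triple collision there is in general no continuous block map \cite{Mc}. Between these cases lies the simultaneous binary collision (SBC), in which $k\geq 2$ pairs collide at the same instant in different places.

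Sim\'o and Lacomba \cite{SL} showed that an SBC has a continuous block map $\pib$, and ElBialy \cite{El} described the nearby flow by blow-up. Mart\'inez and Sim\'o \cite{MS1} conjectured that $\pib$ is precisely $C^{8/3}$ in the planar 4-body problem. They proved this for the collinear, trapezoidal, bi-isosceles and tetrahedral problems \cite{MS2}. Duignan and Dullin gave a geometric proof for the collinear problem, with the coefficient of the singular term \cite{DD1}, and then proved the planar conjecture \cite{DD2}.

The theorem of \cite{DD2} records the worst behaviour over all collision orbits, and its sharpness comes from the collinear ones. That paper ends by asking whether there are orbits or directions at which $\pib$ is smoother, perhaps even $C^\infty$. The theorem also does not say whether the loss of smoothness can be repaired. A power $8/3$ is no obstacle to a ramified change of variables, and such changes are what remove a single collision.

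The aim of this paper is to settle both points. The results hold for all masses, all $N\geq 2k\geq4$ and all dimensions $d\geq2$.
\begin{enumerate}[(1)]
\item At \emph{every} SBC orbit the pointwise order of $\pib$ is either $8/3$ or $11/3$. An explicit polynomial in the directions of the binaries, independent of the masses, decides which (Theorem~\ref{thm:order}).
\item In weighted polar coordinates about the collision orbits, with radius $\rho$, the block map has the form
\[
 \text{smooth}+\rho^{18}\log\rho\cdot(\text{smooth function of the coordinates and of }\rho^8\log\rho).
\]
This holds in all directions if $k=2$, and away from the directions of partial SBCs if $k\geq3$. The logarithm is present at \emph{every} SBC orbit (Theorem~\ref{thm:log}). For $k=2$ the theorem of \cite{DD2} follows, and the blown-up block map is $C^{17}$ but not $C^{18}$ (Corollary~\ref{cor:two}).
\item No proper analytic substitution, however ramified, makes $\pib$ smooth near any SBC orbit (Corollary~\ref{cor:nores}).
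\item For $k=2$, a sub-problem defined by symmetry has an analytic block map if some symmetry exchanges the binaries. Otherwise its block map is precisely $C^{8/3}$ (Corollary~\ref{cor:sym}).
\end{enumerate}

A toy model shows where the logarithm comes from. Let $w$ run from $-1$ to $1$. Suppose a quantity $\alpha$ drifts according to $w\,d\alpha/dw=\rho^8$ while $|w|>\rho$, and that a second quantity $\beta$ receives the kick $\rho^{10}\alpha$ in the core $|w|\leq\rho$. The drift on the way out undoes the drift on the way in, so $\alpha$ returns to its initial value $\alpha_0$. The kick, however, is $\rho^{10}(\alpha_0+\rho^8\log\rho)$. A logarithm survives because drift and kick do not commute.

Several ideas are taken from earlier work. The time lag between the collisions and the first term coupling the binaries were singled out in \cite{MS1,MS2}. The splitting of $\pib$ into two Dulac maps and a regular transition is that of \cite{DD1,DD2}. Logarithms are allowed by the general theory of such Dulac maps \cite{Du}. They appear in the error terms of \cite{DD2}, where it is not decided whether they survive the composition. Our coordinates for one binary are those of Knauf \cite{Kn}, and our normal form follows the usual scheme of formal normalisation and removal of a flat remainder, as in \cite{Ta}. Finding an obstruction from a commutator in complex time is familiar from Ziglin's work \cite{Zi}. No earlier theorem on SBCs is used in the proofs.

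Section~\ref{sec:coord} introduces Kepler elements for each binary. Section~\ref{sec:C0} shows that in these elements the flow passes uniquely through the collision. In Section~\ref{sec:order} a normal form reduces $\pib$ to a drift with Hamiltonian $R$ and a kick with Hamiltonian $S$, and the pointwise order is read off from $S$. In Section~\ref{sec:log} the bracket $\{R,S\}$ is shown not to vanish, by a residue calculation at the complex collisions of the binaries.

The exponents can be predicted by counting degrees. Give time degree $3$, so that the size of a binary has degree $2$. Binaries have no dipole moment, so they first interact through their quadrupoles, in degree $8$. Thus $R$ and $S$ have degree $11$. The exchange of energy is the derivative of $S$ in the time lag, which gives $8/3$. The exchange of angular momentum is its derivative in an angle, which gives $11/3$. Finally $\{R,S\}$ has degree $21$, and its derivative in the time lag has degree $18$.

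\section{Coordinates Near Simultaneous Binary Collision}\label{sec:coord}

\subsection{The $N$-body problem}

Take $N$ positive masses $m_1,\dots,m_N$ in $\R^d$, $d\geq2$, with centre of mass at the origin and gravitational constant $1$. An \emph{SBC orbit} is a solution whose positions converge, as $t\uparrow0$, to a configuration in which bodies $2j-1$ and $2j$ coincide for $j=1,\dots,k$, and no other bodies coincide. Here $k\geq2$.

Put $M_j=m_{2j-1}+m_{2j}$ and write the difference vector of the $j$th binary as $(9M_j/2)^{1/3}Q_j$. Let $x$ collect the centres of mass $x_1,\dots,x_k$ of the binaries and the positions of the other bodies, and let $y$ be its conjugate momentum. With $a_j=(9M_j/2)^{2/3}m_{2j-1}m_{2j}/M_j$, the energy is
\[
 H=\sum_j a_jh_j+H_0(x,y)+K,\qquad h_j=\tfrac12|\dot Q_j|^2-\frac{2}{9|Q_j|}.
\]
Here $H_0$ describes the $(N-k)$-body problem in which each binary is merged, and
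\[
 K=\sum_jV_j(Q_j,x)+W,\qquad W=\sum_{i<j}W_{ij}(Q_i,Q_j,x).
\]
The functions $V_j$ and $W_{ij}$ are analytic near $Q=0$ and vanish when one of their $Q$-arguments does. A binary has no dipole moment about its centre of mass, so
\begin{equation}\label{eq:dipole}
 V_j=O(|Q_j|^2),\qquad W_{ij}=O(|Q_i|^2|Q_j|^2).
\end{equation}
The lowest term of $W_{ij}$ is the biquadratic form
\[
 B_{ij}(Q_i,Q_j)=-\tfrac14a_ia_j\,(Q_i\cdot\partial_{x_i})^2(Q_j\cdot\partial_{x_j})^2|x_i-x_j|^{-1}.
\]
On unit vectors it equals $B_{ij}(e_i,e_j)=-\frac34a_ia_j|x_i-x_j|^{-5}\cW_{ij}$, where
\begin{equation}\label{eq:W}
 \cW_{ij}=1-5\alpha^2-5\beta^2+2\mu^2-20\alpha\beta\mu+35\alpha^2\beta^2,
\end{equation}
with $\alpha=e_i\cdot n$, $\beta=e_j\cdot n$, $\mu=e_i\cdot e_j$ and $n=(x_i-x_j)/|x_i-x_j|$.

\subsection{Kepler elements}

Consider one binary and drop its index. Let $|e|=1$ and $p\perp e$, and let $q$ be the root of $|p|^2=\frac49q+2hq^2$ that equals $\frac94|p|^2$ at $h=0$. In universal variables \cite{SS}, the Kepler orbit with energy $h$, angular momentum $e\wedge p$ and pericentre $-qe$ is
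\begin{equation}\label{eq:kepler}
 \begin{gathered}
 Q=(2G_2-q)e-3G_1p,\qquad r=|Q|=qG_0+2G_2,\qquad \tau=T:=3qG_1+6G_3,\\
 G_n=\sum_{m\geq0}\frac{(18h)^ms^{n+2m}}{(n+2m)!}.
 \end{gathered}
\end{equation}
Here $\tau$ is the time since pericentre, and $\partial_sT=3r$. For $p=0$ this is the collision--ejection orbit on the ray through $e$. For $h=0$ it is the parabola
\begin{equation}\label{eq:parabola}
 Q=(s^2-q)e-3sp,\qquad r=s^2+q,\qquad \tau=s^3+3qs.
\end{equation}

Let $(\theta,\ell)$ be local analytic cotangent coordinates for $(e,p)\in T^*\Sph^{d-1}$. Suppose $h$ is bounded and $r$ is small. Then $\partial_s^2r=2+18hr>0$, so each state has exactly one nearby pericentre and hence unique \emph{elements} $(\tau,h,\theta,\ell)$. At a pericentre with $p\ne0$ we have $\dot Q\cdot dQ=p\cdot de$, and the Kepler flow is $\partial_\tau$. Therefore
\[
 d\dot Q\wedge dQ=dh\wedge d\tau+d\ell\wedge d\theta .
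\]
So the elements form an analytic symplectic chart away from the collision set $\tau=0$, $\ell=0$; compare \cite{Kn}.

By \eqref{eq:kepler}, for real $\sigma\neq0$ of either sign,
\begin{equation}\label{eq:scaling}
 Q(\sigma^3\tau,h,\theta,\sigma\ell)=\sigma^2Q(\tau,\sigma^2h,\theta,\ell).
\end{equation}
Give $t$ and $\tau$ \emph{weight} $3$, give $\ell$ weight $1$, and give $h,\theta,x,y$ weight $0$. The weight of a derivative is the sum of the weights of the variables involved. Rescaling by \eqref{eq:scaling} to $|\tau|^{1/3}+|\ell|=1$, where $Q$ is analytic, shows that every derivative $\partial$ of weight $b$ satisfies
\begin{equation}\label{eq:symbol}
 |\partial Q|\leq C\big(|\tau|^{1/3}+|\ell|\big)^{2-b}.
\end{equation}

\subsection{Variation of constants}

Write $z=(v,u)$, where $v=(\tau,\ell)$ and $u=(h,\theta,x,y)$ now collect the elements of all binaries. At time $t$, let $z$ represent the state reached from $z$ after time $t$ under the uncoupled Hamiltonian $\sum a_jh_j+H_0$. Thus the $j$th binary is at $Q(t+\tau_j,h_j,\theta_j,\ell_j)$, and the centres are at $\xi(t,x,y)=x+O(t)$ with $\xi$ analytic. In this way $K$, $V_j$ and $W$ become functions of $(t,z)$, and Newton's equations become
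\begin{equation}\label{eq:ode}
 \dot z=X_K(t,z).
\end{equation}
The Hamiltonian vector field is taken with respect to the constant form
\[
 \sum_j a_j(dh_j\wedge d\tau_j+d\ell_j\wedge d\theta_j)+dy\wedge dx,
\]
with the conventions $X_Kf=\{f,K\}$ and $\{\tau_j,h_j\}=1/a_j$.

By \eqref{eq:dipole} and \eqref{eq:symbol}, $X_K$ extends continuously to all the binary collisions. Along an SBC orbit $\ddot x$ is bounded and $|\dot h_j|\leq Cr_j|\dot Q_j|\leq C'(1+|h_j|)$. So the $h_j$ are bounded, the elements are defined near $t=0$, and their velocities are bounded. Hence $z(t)$ tends to a point $z^*=(0,u^*)$. The vectors $e_j$ at $z^*$ are the limiting directions of the binaries. From now on one SBC orbit, and so $z^*$, is fixed.

\section{$C^0$-regularity of the Block Map}\label{sec:C0}

\subsection{Weighted blow-up}

Put $D_\sigma(\tau,\ell,u)=(\sigma^3\tau,\sigma\ell,u)$ and $\|z\|_\sigma=|D_\sigma^{-1}z|$. We call $\zeta=D_\sigma^{-1}z$ the \emph{rescaled variables}. Fix a small $\e>0$, and then a much smaller $\delta>0$. For $0<\sigma\leq\delta$ let
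\[
 \cB_\sigma=\{(t,z):|t|\leq\sigma^3,\ \|z-z^*\|_\sigma\leq4\e\},\qquad g(t,z)=\sum_j|t+\tau_j|^{-2/3}.
\]
The polar radius $\rho$ of a point with $v\ne0$ is defined by $|D_\rho^{-1}v|=\e$. It is comparable to $|\tau|^{1/3}+|\ell|$, so $\rho\leq C|v|^{1/3}$.

\begin{lemma}\label{lem:est}
For $(t,z),(t,z')\in\cB_\sigma$, with $C$ independent of $\sigma$,
\begin{align*}
 \|X_{V_j}\|_\sigma&\leq C\sigma, & \|X_{V_j}(t,z)-X_{V_j}(t,z')\|_\sigma&\leq C\sigma^3g(t,z)\|z-z'\|_\sigma,\\
 \|X_{W}\|_\sigma&\leq C\sigma^5, & \|X_{W}(t,z)-X_{W}(t,z')\|_\sigma&\leq C\sigma^7g(t,z)\|z-z'\|_\sigma.
\end{align*}
The field $X_{V_j}$ neither moves nor depends on the elements of the other binaries. Its $x$-component is $O(\sigma^7)$ and its $y$-component is $O(\sigma^4)$. In its Lipschitz bound, $y-y'$ may be replaced by $\sigma^3(y-y')$.
\end{lemma}

\begin{proof}
By \eqref{eq:dipole} and \eqref{eq:symbol}, the first derivatives of $V_j$ in the rescaled variables are $O(\sigma^4)$. The second derivatives are $O(\sigma^6g)$, the worst being the one taken twice in $\tau_j$. For $W$ both bounds gain a factor $\sigma^4$. The Poisson tensor is $O(\sigma^{-3})$ in the rescaled variables. This bounds the fields and their derivatives. The Lipschitz bounds follow by integrating along a segment, since
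\[
 \int_0^1|a+\eta(b-a)|^{-2/3}\,d\eta=\frac{3}{a^{2/3}+(ab)^{1/3}+b^{2/3}}\leq4|a|^{-2/3}.
\]
For the last claims, note that $y$ enters only through $\xi=x+O(t)$. So every derivative that involves $y$ carries a factor $t=O(\sigma^3)$.
\end{proof}

\subsection{Proof of $C^0$-regularity}

Solutions of \eqref{eq:ode} exist by Peano's theorem. While in $\cB_\sigma$ they move by $O(\sigma^4)$ in the norm $\|\cdot\|_\sigma$. Along any curve in $\cB_\sigma$ with $|\dot\tau|\leq\frac12$, and in particular along a solution,
\begin{equation}\label{eq:intg}
 \int g\,dt\leq C\sigma .
\end{equation}

\begin{proposition}\label{prop:C0}
If $z$ is a solution and $\tilde z$ is a $C^1$ curve, both in $\cB_\sigma$, then for any $t_0$
\begin{equation}\label{eq:gronwall}
 \sup_t\|z-\tilde z\|_\sigma\leq2\|z(t_0)-\tilde z(t_0)\|_\sigma+2\int\|\dot{\tilde z}-X_K(t,\tilde z)\|_\sigma\,dt .
\end{equation}
Hence \eqref{eq:ode} has a unique flow, and this flow is Lipschitz. The same holds with $V_j$ in place of $K$. Solutions without collisions are dense.
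\end{proposition}

\begin{proof}
Lemma~\ref{lem:est}, \eqref{eq:intg} and Gronwall's inequality give \eqref{eq:gronwall}. Each solution near $z^*$ crosses the hypersurface $t+\tau_j=0$ exactly once. The map from initial conditions to crossing points is a homeomorphism onto an open subset of the hypersurface. The $j$th binary collides only if $\ell_j=0$ at the crossing, and this defines a closed nowhere dense set.
\end{proof}

The SBC orbit therefore continues as a unique ejection orbit. Take smooth sections $\Sigma_-$ and $\Sigma_+$ transverse to these two orbits. The flow of \eqref{eq:ode} induces a Lipschitz map $\pib:\Sigma_-\to\Sigma_+$. By density it is the only continuous extension of the Poincar\'e map of the collision-free orbits, so it is the block map. Changing the sections composes $\pib$ with smooth diffeomorphisms.

\subsection{Isolated binary collisions}

Let $\varphi_\sigma$ be the flow of \eqref{eq:ode} from $t=-\sigma^3$ to $t=\sigma^3$. Let $c+\phi_j(t,c)$ be the solution of $\dot z=X_{V_j}$ that equals $c$ at time $t=-\tau_j(c)$. Put
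\[
 \Delta=\{\tau_i=\tau_j\text{ and }\ell_i=\ell_j=0\text{ for some }i\neq j\}.
\]

\begin{lemma}\label{lem:analytic}
\begin{enumerate}[(i)]
\item If $\zeta_0\notin\Delta$ and $|\zeta_0-z^*|\leq3\e$, then $D_\sigma^{-1}\varphi_\sigma(D_\sigma\zeta)$ is analytic in $(\sigma,\zeta)$ near $(0,\zeta_0)$.
\item The function $D_w^{-1}\phi_j(w^3,D_w\zeta)$, with $w$ of either sign, is analytic in $(w,\zeta)$ near $(0,z^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each $\tau_j$ by $s_j$, using $t+\tau_j=T(s_j,h_j,\theta_j,\ell_j)$. Then $K$, $\dot x$ and $\dot y$ are analytic. Omitting the index $j$, the chain rule gives
\begin{equation}\label{eq:reg}
 \begin{aligned}
 3r\dot s&=1+a^{-1}(K_h+T_\ell\cdot K_\theta-T_\theta\cdot K_\ell), & a\dot h&=-K_s/(3r),\\
 a\dot\theta&=K_\ell-T_\ell K_s/(3r), & a\dot\ell&=-K_\theta+T_\theta K_s/(3r).
 \end{aligned}
\end{equation}
Substitute $(\sigma^3t,\sigma s,\sigma\ell)$ for $(t,s,\ell)$. Then $K,T,r$ acquire the factors $\sigma^4,\sigma^3,\sigma^2$, and each term containing $K$ is left with a positive power of $\sigma$. Append $\dot t=1$ and multiply the system by the product of the rescaled $r_j$. The resulting vector field is analytic in all variables and in $\sigma$.

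At $\sigma=0$ its orbits are the uncoupled parabolic motions \eqref{eq:parabola}, and it vanishes only where two of the $r_j$ vanish. For $\zeta_0\notin\Delta$ the orbit runs from $t=-1$ to $t=1$ without meeting a zero, and it is transverse to these two hypersurfaces. The transition is therefore analytic in $(\sigma,\zeta)$. Along nearby orbits $t$ increases strictly and \eqref{eq:ode} holds at all but finitely many times, so these orbits are the solutions of \eqref{eq:ode}. This proves (i).

For (ii), argue in the same way with $K=V_j$ and $\sigma=w$. Replace only $\tau_j$, multiply only by $r_j$, and follow the orbit from $s_j=0$ to $t=1$.
\end{proof}

The motions $\phi_j$ can be superposed with a small error. By Lemma~\ref{lem:est}, $\|\phi_j\|_\sigma=O(\sigma^4)$, and the $x$- and $y$-components of $\phi_j$ are $O(\sigma^{10})$ and $O(\sigma^7)$. Let $\tilde z=c+\sum_j\phi_j(t,c)+\psi$ with $\|\psi\|_\sigma=O(\sigma^8)$. Use Lemma~\ref{lem:est} to compare $X_{V_j}$ at $\tilde z$ and at $c+\phi_j$, and $X_W$ at $\tilde z$ and at $c$. This gives
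\begin{equation}\label{eq:super}
 \Big\|X_K(t,\tilde z)-\sum_j\dot\phi_j(t,c)-X_W(t,c)\Big\|_\sigma\leq C\sigma^{11}g(t,\tilde z).
\end{equation}

\section{Pointwise Order of the Block Map}\label{sec:order}

\subsection{Normal form}

Let $w=t^{1/3}$ be the real cube root. We first treat the outer region $|w|\geq\rho$, where no binary collides.

\begin{definition}
A vector-valued function $f(w,z)$ has \emph{degree at least $n$} if $D_w^{-1}f(w,D_w\zeta)=w^n\tilde f(w,\zeta)$, where $\tilde f$ is smooth in a full neighbourhood of $(0,z^*)$. It is of \emph{analytic type} if $\tilde f$ is analytic.
\end{definition}

If $f$ is of analytic type, expanding $\tilde f$ in powers of $w$ and of the rescaled $v$ gives a Laurent series $f=\sum_{m\in\mathbb Z}w^mf_m(z)$. Put
\[
 \langle f\rangle=f_0,\qquad If=\sum_{m\neq0}\frac{w^m}{m}f_m,\qquad\text{so that}\qquad w\partial_w(If)=f-\langle f\rangle .
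\]
These operations delete Taylor coefficients of $\tilde f$ or divide them by non-zero integers. So they preserve the lower bound on the degree and the polydisc of convergence. They apply in the same way to scalar functions, and they commute with derivatives in $z$.

Equation \eqref{eq:ode} reads $w\,dz/dw=F(w,z)$ with $F=3w^3X_K$. By \eqref{eq:scaling} and Lemma~\ref{lem:analytic}, the functions $F$, $\phi_j$ and $F_W=3w^3X_W$ are of analytic type. Their degrees are at least $4$, $4$ and $8$. We take $\e$ so small that their polydiscs of convergence contain the ball $|\zeta-z^*|\leq4\e$.

For fixed $c$, any primitive of $t\mapsto W(t,c)$ has the form
\begin{equation}\label{eq:RS}
 b_\pm+R(c)\log|w|+I(3w^3W)\qquad\text{for }\rho\leq\pm w\leq\delta,
\end{equation}
where $R=\langle3w^3W\rangle$ and $b_\pm$ are constants. Define $S(c)=b_+-b_-$. We call $R$ the \emph{residue} and $S$ the \emph{finite part} of $\int W\,dt$. Since $X_W$ is continuous, $S$ is $C^1$, and for $\rho\leq\sigma\leq\delta$
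\begin{equation}\label{eq:XS}
 X_R=\langle F_W\rangle,\qquad X_S(c)=\int_{-\sigma^3}^{\sigma^3}X_W(t,c)\,dt-IF_W(\sigma,c)+IF_W(-\sigma,c).
\end{equation}

Below, $e^{\lambda Z}$ is the time $\lambda$ flow of a vector field $Z$.

\begin{proposition}\label{prop:nf}
There are a map $\Phi_w(c)$, a smooth vector field $Z(c)$, and a smooth family of diffeomorphisms $\Psi_w$ with the following properties.
\begin{enumerate}[(i)]
\item Both $\Phi_w(c)-c-\sum_j\phi_j-IF_W$ and $Z-X_R$ have degree at least $12$.
\item $\Psi_w-\mathrm{id}$ is flat at $w=0$.
\item For $c$ near $z^*$, with polar radius $\rho$, the formula
\begin{equation}\label{eq:outer}
 z(w^3)=\Phi_w\circ e^{(\log|w|)Z}\circ\Psi_w(c)
\end{equation}
gives a solution of \eqref{eq:ode} on each of the intervals $\rho\leq\pm w\leq\delta$, $w\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a pair $(\Phi,Z)$ consider the defect
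\[
 E=F(w,\Phi)-w\partial_w\Phi-(\partial_c\Phi)Z .
\]
Start with $\Phi=c+\sum\phi_j+IF_W$ and $Z=X_R$. Then
\[
 E=3w^3\Big(X_K(t,\Phi)-\sum_j\dot\phi_j-X_W(t,c)\Big)-(\partial_c\Phi-\mathrm{id})X_R .
\]
The first term has degree at least $12$ by \eqref{eq:super}, because $g=O(w^{-2})$ here. The second has degree at least $4+8$.

If $E$ has degree at least $n$, replace $(\Phi,Z)$ by $(\Phi+IE,Z+\langle E\rangle)$. The new defect is
\[
 F(w,\Phi+IE)-F(w,\Phi)-(\partial_c\Phi-\mathrm{id})\langle E\rangle-(\partial_cIE)(Z+\langle E\rangle),
\]
which has degree at least $n+4$. Iterating gives a formal solution of $E=0$. In it, the rescaled $\Phi$ is a power series in $w$ whose coefficients are holomorphic on one fixed polydisc, and $Z$ is a power series in $v$ whose coefficients are analytic in $u$. Borel's lemma realises these series by smooth functions, with $Z$ compactly supported. Then (i) holds and $E$ has infinite degree.

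The substitution $z=\Phi_w(\hat z)$ gives $w\,d\hat z/dw=Z(\hat z)+E_1$, where $E_1=(\partial_c\Phi)^{-1}E$. Multiply $E_1$ by a cut-off function of $D_w^{-1}\hat z$ that equals $1$ within distance $3\e$ of $z^*$ and vanishes beyond distance $4\e$. It then becomes a smooth function of $(w,\hat z)$ that is flat at $w=0$.

Now put $\hat z=e^{(\log|w|)Z}\check z$. Then $d\check z/dw=w^{-1}(e^{(\log|w|)Z})^*E_1$. Each derivative of the flow of a compactly supported field grows at most exponentially in time, hence at most like a power of $1/|w|$. So the right side is again smooth and flat at $w=0$. Let $\Psi_w$ be its flow from $0$ to $w$. This gives (ii).

Since $Z$ has degree at least $8$, we have $\|\hat z-c\|_{|w|}=O(w^8\log|w|)$ for $\rho\leq|w|\leq\delta$. Thus the cut-off equals $1$ along the solution, and (iii) follows.
\end{proof}

\subsection{The transition through the core}

For $c=z^*$, formula \eqref{eq:outer} gives the SBC orbit and its ejection orbit. At $w=\pm\delta$ it defines smooth charts $c=(v,u)$ of phase space near one point of each. Let $\Pi$ be the flow from $t=-\delta^3$ to $t=\delta^3$, written in these charts. At a point $c$ of polar radius $\rho>0$,
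\begin{equation}\label{eq:factor}
 \Pi=\Psi_\rho^{-1}\circ e^{-(\log\rho)Z}\circ\cT_\rho\circ e^{(\log\rho)Z}\circ\Psi_{-\rho},\qquad \cT_\sigma:=\Phi_\sigma^{-1}\circ\varphi_\sigma\circ\Phi_{-\sigma}.
\end{equation}
Indeed, each factor moves points by $O(\rho^4)$ in the norm $\|\cdot\|_\rho$. So the cut-off also equals $1$ on the outgoing side, and \eqref{eq:outer} applies there for $\rho\leq w\leq\delta$.

\begin{lemma}\label{lem:core}
Uniformly for $\|c-z^*\|_\sigma\leq3\e$ we have $\|\cT_\sigma(c)-c-X_S(c)\|_\sigma=O(\sigma^{12})$. Moreover $\|\Pi(c)-c-X_S(c)\|_\rho=O(\rho^{12})$.
\end{lemma}

\begin{proof}
Put
\[
 \tilde z(t)=c+\sum_j\phi_j(t,c)+IF_W(-\sigma,c)+\int_{-\sigma^3}^tX_W(t',c)\,dt'.
\]
By \eqref{eq:super} and \eqref{eq:intg}, the integral in \eqref{eq:gronwall} is $O(\sigma^{12})$. By Proposition~\ref{prop:nf}(i) and \eqref{eq:XS}, up to errors $O(\sigma^{12})$,
\[
 \tilde z(-\sigma^3)=\Phi_{-\sigma}(c),\qquad \tilde z(\sigma^3)=\Phi_\sigma(c)+X_S(c)=\Phi_\sigma(c+X_S(c)).
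\]
So \eqref{eq:gronwall} gives the first claim.

In the rescaled variables, $X_S$ and its Lipschitz constant are $O(\rho^8)$, by \eqref{eq:XS} and Lemma~\ref{lem:est}. The maps $e^{\pm(\log\rho)Z}$ differ from the identity by $O(\rho^8\log\rho)$ in $C^1$. So the conjugation in \eqref{eq:factor} contributes $O(\rho^{16}\log\rho)$. The factors $\Psi$ contribute flat terms.
\end{proof}

\subsection{The generating function}

A superscript $(n)$ denotes a function that is homogeneous of degree $n$ for the weights. Put $\kappa_{ij}=\tau_i-\tau_j$. Let $B=\sum_{i<j}B_{ij}$, evaluated on the Kepler motions $Q(t+\tau_j,h_j,\theta_j,\ell_j)$ with the centres frozen at $x$.

\begin{lemma}\label{lem:expand}
We have $S=S^{(11)}+S^{(13)}+O(\rho^{14})$, and a first derivative of weight $b$ of the remainder is $O(\rho^{14-b})$. Here $S^{(11)}$ and $\partial_hS^{(13)}$ are the finite parts of $\int B\,dt$ and $\int\partial_hB\,dt$ at $h=0$. The function $\sigma^{-11}S(D_\sigma\zeta)$ is analytic near $\sigma=0$ for $\zeta\notin\Delta$. The same statements hold for $R$, with residues in place of finite parts.
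\end{lemma}

\begin{proof}
By \eqref{eq:scaling}, $\sigma^{-11}S(D_\sigma\zeta)$ is the finite part, computed on $-1\leq t\leq1$, of the integral of
\[
 \sigma^{-8}W\big(\sigma^2Q,\xi(\sigma^3t,x,y)\big),\qquad Q_j=Q(t+\tau_j,\sigma^2h_j,\theta_j,\ell_j).
\]
By \eqref{eq:dipole} and \eqref{eq:symbol}, all $\sigma$-derivatives of this integrand are $C^1$ in $\zeta$. Its Taylor expansion is $W^{(8)}+\sigma^2W^{(10)}+O(\sigma^3)$. Here $W^{(8)}=B|_{h=0}$, and $W^{(10)}$ is $h\cdot\partial_hB|_{h=0}$ plus the quintic terms of $W$ evaluated on the parabolas. The boundary terms at $t=\pm1$ and the residue are analytic. This gives the expansions.

If $\zeta\notin\Delta$, divide $[-1,1]$ into intervals on each of which at most one $r_j$ can vanish, and only in the interior. On such an interval use $s_j$ as the variable of integration. Since $dt=3r_j\,ds_j$, the integrand and the limits are analytic.
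\end{proof}

\begin{lemma}\label{lem:S0}
Let $\gamma=3\Bet(\frac73,\frac73)$ and
\[
 S_0=\gamma\sum_{i<j}B_{ij}(e_i,e_j)\,|\kappa_{ij}|^{11/3}.
\]
Then all first derivatives of $S^{(11)}-S_0$ and of $S^{(13)}$ are $O(|v|^4)$.
\end{lemma}

\begin{proof}
Consider the contribution of one pair, and write $\kappa=\kappa_{ij}$, $\ell=(\ell_i,\ell_j)$ and $t_j=t+\tau_j$. The integrands $W_{ij}^{(8)}$ and $W_{ij}^{(10)}$ depend on $t$ only through $t_i$ and $t_j$. A shift of $t$ changes $b_+$ and $b_-$ in \eqref{eq:RS} by the same amount. So $S^{(11)}_{ij}$ and $S^{(13)}_{ij}$ are functions of $(\kappa,\ell,u)$. As in the previous proof, they are analytic for $(\kappa,\ell)\neq0$.

At $\ell=0$, formula \eqref{eq:kepler} gives $Q_j=(t_j^{2/3}+\mathrm{const}\cdot h_jt_j^{4/3})e_j+O(h_j^2)$. By \eqref{eq:parabola}, the term of the parabola that is linear in $p_j$ is $-3t_j^{1/3}p_j$. Hence, at $\ell=0$:
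\begin{itemize}
\item $W_{ij}^{(8)}=B_{ij}(e_i,e_j)\,t_i^{4/3}t_j^{4/3}$;
\item $\partial_\ell W_{ij}^{(8)}$ is a linear combination of $t_it_j^{4/3}$ and $t_i^{4/3}t_j$;
\item $W_{ij}^{(10)}$ is a linear combination of $t_i^2t_j^{4/3}$ and $t_i^{4/3}t_j^2$.
\end{itemize}
Each of the last four products has a primitive that is a polynomial in one cube root. Such a primitive has the same Laurent series in $w$ on both sides, so the finite part is zero. The finite part of $\int t_i^{4/3}t_j^{4/3}dt$ is $\gamma|\kappa|^{11/3}$, by Lemma~\ref{lem:beta}.

Let $S'$ be the contribution of the pair to $S^{(11)}-S_0$. We have shown that $S'$ vanishes to second order at $\ell=0$, and that $S^{(13)}_{ij}$ vanishes there. Put $\varrho=|\kappa|^{1/3}+|\ell|$. Use Taylor's formula where $|\ell|\leq|\kappa|^{1/3}$, and homogeneity alone elsewhere. This gives
\[
 \partial_\kappa S'=O(|\ell|^2\varrho^6),\qquad \partial_\ell S',\ \partial_uS',\ \partial_\kappa S^{(13)}_{ij}=O(|\ell|\varrho^9),\qquad \partial_\ell S^{(13)}_{ij},\ \partial_uS^{(13)}_{ij}=O(\varrho^{12}).
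\]
Since $|\ell|\leq|v|$ and $\varrho^3\leq C|v|$, all of these are $O(|v|^4)$.
\end{proof}

\subsection{The orders $8/3$ and $11/3$}

In the coordinates $z$ at a fixed time, the $N$-body vector field is $\sum_j\partial_{\tau_j}+X_{H_0}+X_K$. After rescaling by $D_\delta$ the first term dominates, and the charts \eqref{eq:outer} are $C^1$-close to the identity. So the flow is transverse to $\{\tau_1=0\}$ in both charts, and we take these hypersurfaces as $\Sigma_\pm$. Projection to $\Sigma_+$ along the flow is smooth and fixes $\Sigma_+$. Hence
\begin{equation}\label{eq:proj}
 \pib=\Pi+(\tau_1\circ\Pi)\,(\chi\circ\Pi)
\end{equation}
for some smooth vector-valued function $\chi$.

On $\Sigma_-$, the orbits on which all $k$ binaries collide at once are those with $v=0$. Indeed, if $v\neq0$ there are no collisions for $|w|\geq\rho$. For $|w|\leq\rho$ we have $\|z-c\|_\rho=O(\rho^4)$, so $z$ stays away from $\{\tau_1=\dots=\tau_k,\ \ell=0\}$.

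\begin{definition}
The \emph{order} of a map $f$ at $c^*$ is the supremum of the numbers $\alpha$ such that $f$ differs from some polynomial by $O(|c-c^*|^\alpha)$.
\end{definition}

The order is unchanged by smooth diffeomorphisms of the source and target. So the order of $\pib$ at an SBC orbit does not depend on the sections or the charts.

\begin{thm}\label{thm:order}
Let $d\geq2$ and $N\geq2k\geq4$, and let the masses be arbitrary. Given an SBC orbit, evaluate \eqref{eq:W} at the limiting directions and positions of the binaries. The order of the block map at this orbit is exactly $8/3$ if some $\cW_{ij}\neq0$, and exactly $11/3$ if all $\cW_{ij}=0$.

If $k=2$, the restriction of $\pib$ to a smooth curve through the collision point has this same order when $d\tau_2\neq0$ on its tangent, and order at least $16/3$ when $d\tau_2=0$ on its tangent.
\end{thm}

\begin{proof}
Since $S^{(11)}$ does not depend on $h$, Lemmas~\ref{lem:core} and~\ref{lem:expand} give $\tau_1\circ\Pi=O(\rho^{13})$. So $\pib(c)=c+X_S(c)+O(\rho^{12})$ in the Euclidean norm. Mark the components of $\pib(c)$ by a plus sign. By Lemmas~\ref{lem:expand} and~\ref{lem:S0},
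\begin{align}
 h_i^+-h_i&=\frac{11\gamma}{4}\sum_{j\neq i}\frac{a_j\cW_{ij}}{|x_i-x_j|^5}\,\sgn(\kappa_{ij})|\kappa_{ij}|^{8/3}+O(|v|^{11/3}),\label{eq:dh}\\
 \ell_i^+-\ell_i&=\frac{3\gamma}{4}\sum_{j\neq i}\frac{a_j\partial_{\theta_i}\cW_{ij}}{|x_i-x_j|^5}\,|\kappa_{ij}|^{11/3}+O(|v|^4),\label{eq:dl}
\end{align}
and all other components of $\pib(c)-c$ are $O(|v|^{11/3})$. Thus the order at $z^*$ is at least $8/3$. If all $\cW_{ij}$ vanish at $u^*$, then $\cW_{ij}=O(|u-u^*|)$ and the order is at least $11/3$.

For the upper bounds, restrict to $\ell=0$ and $u=u^*$. In each of the two sums, the term with index $j$ is the only one that can be singular at a general point of $\{\tau_i=\tau_j\}$. So the sum vanishes identically only if all its coefficients do. If some $\cW_{ij}\neq0$, then along some ray $h_i^+-h_i$ is asymptotic to a non-zero multiple of $|v|^{8/3}$, and the order is $8/3$. If all $\cW_{ij}$ vanish, then by Lemma~\ref{lem:regular} some $\partial_{\theta_i}\cW_{ij}$ does not. The same argument applied to \eqref{eq:dl} shows that the order is $11/3$.

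For $k=2$ each sum has one term, so the argument applies along any smooth curve $c(\eta)$ with $\tau_2'(0)\neq0$. If $\tau_2'(0)=0$, then $\rho=O(|\eta|^{2/3})$ and $\pib(c)-c=O(\rho^8)=O(|\eta|^{16/3})$.
\end{proof}

\section{The Logarithmic Term of the Block Map}\label{sec:log}

\subsection{Complex collisions and the bracket $\{R,S\}$}

By Lemma~\ref{lem:expand}, $R^{(11)}$ and $S^{(11)}$ do not depend on $h$. So the terms of $\{R,S\}$ coming from $(\tau,h)$ begin in degree $8+13$, and those from $(\theta,\ell)$ in degree $11+10$. Those from $(x,y)$ have degree at least $22$. Let $\Gamma$ be the part of $\{R,S\}$ of degree $21$. It is analytic away from $\Delta$. By Lemma~\ref{lem:expand},
\begin{equation}\label{eq:Gamma}
 \Gamma=\{R_B,S_B\}\big|_{h=0},
\end{equation}
where $R_B$ and $S_B$ are the residue and finite part of $\int B\,dt$. By \eqref{eq:scaling}, these make sense for $v$ of any size once $h$ is small.

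\begin{proposition}\label{prop:bracket}
For every $u$, the gradient $\partial_\tau\Gamma(\cdot,u)$ is non-zero on an open dense subset of $\{v:\tau_1=0\}\setminus\Delta$.
\end{proposition}

\begin{proof}
Choose unit vectors $f_j\perp e_j$. We expand about the point $z_0$ with $\tau=0$, $h=0$ and $p_j=\frac23f_j$, treating $x$ as a parameter. At $z_0$ all binaries move in step on congruent parabolas:
\[
 s_j=s,\qquad t=s^3+3s,\qquad r_j=s^2+1,\qquad Q_j=(s^2-1)e_j-2sf_j .
\]
They have no real collision, but all the $r_j$ vanish at $s=\pm\ii$.

\emph{Step 1: $R_B$ and $S_B$ come from one contour integral.} Let $t=s^3+3s$, with $s$ near the circle $|s-\ii|=1$. For $z$ near $z_0$, the equation $t+\tau_j=T(s_j,h_j,\theta_j,\ell_j)$ has a unique solution $s_j$ near $s$. So
\[
 P(z)=\frac1{2\pi\ii}\oint_{|s-\ii|=1}B\,dt
\]
is analytic near $z_0$.

Let $\partial$ be a derivative in $z$ of any order, taken at fixed $t$. At $z_0$, the form $(\partial B)\,dt$ is a real rational form in $s$ whose only finite poles are $\pm\ii$. Its residue at $\ii$ is $\partial P(z_0)$. On the real line it therefore has a primitive of the form
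\[
 \text{rational function of }s\;+\;2\re\big(\partial P(z_0)\log(s-\ii)\big).
\]
For large $|w|$ of both signs, $s$ is one and the same Laurent series in $w$, and $s/w\to1$. The argument of $s-\ii$ increases by $\pi$ along the real line. Comparison with \eqref{eq:RS} gives $\partial R_B=2\re\partial P$ and $\partial S_B=-2\pi\im\partial P$ at $z_0$. As $\partial$ is arbitrary, near $z_0$
\begin{equation}\label{eq:RSP}
 R_B=2\re P,\qquad S_B=-2\pi\im P .
\end{equation}

\emph{Step 2: the quadratic part of $P$.} Consider the contribution $P_{12}$ of one pair. Regard $B_{12}$ as a function of $s_1,s_2$ and the elements. It is entire in $(s_1,s_2)$. These two variables are related by
\[
 \Xi:=\big(T(s_1,h_1,\theta_1,\ell_1)-\tau_1\big)-\big(T(s_2,h_2,\theta_2,\ell_2)-\tau_2\big)=0 .
\]
Let $\partial_a$ be the derivative in an element of the first binary, at fixed $s_1,s_2$. Differentiate $P_{12}$ at fixed $t$, and then use $dt=3r_1\,ds_1$. This gives
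\[
 \partial_aP_{12}=\frac1{2\pi\ii}\oint\big(3r_1\partial_aB_{12}-\partial_a\Xi\,\partial_{s_1}B_{12}\big)\,ds_1 .
\]
At $z_0$ we have $s_2=s_1$, so this integrand and that of $P_{12}$ are polynomials. Hence $P_{12}=\partial_aP_{12}=0$ there.

Differentiate once more, in any element $b$ of either binary, keeping $s_1$ fixed. A pole can come only from $\partial s_2/\partial b=\partial_b\Xi/(3r_2)$. At $z_0$ this pole is simple and lies at $s=\ii$, where $r_1=0$. Thus
\[
 \partial_b\partial_aP_{12}(z_0)=C_{12}\,\partial_a\Xi\,\partial_b\Xi,\qquad C_{12}=\tfrac{\ii}{6}\,\partial_{s_1}\partial_{s_2}B_{12},
\]
with both right sides evaluated at $s_1=s_2=\ii$. By symmetry the same conclusions hold when $a$ belongs to the second binary. Summing over pairs,
\begin{equation}\label{eq:P}
 P=\tfrac12\sum_{i<j}C_{ij}(\Lambda_i-\Lambda_j)^2+O(|z-z_0|^3),
\end{equation}
where $\Lambda_j$ is the linear part at $z_0$ of $T(\ii,h_j,\theta_j,\ell_j)-\tau_j$.

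\emph{Step 3: the bracket.} With $q_0=\frac94|p|^2$, formula \eqref{eq:kepler} gives
\[
 T=s^3+3q_0s+h\big(\tfrac9{10}s^5+9q_0s^3-\tfrac{27}2q_0^2s\big)+O(h^2).
\]
So $\re\Lambda_j=-\tau_j$, and $\im\Lambda_j$ is $-\frac{108}5h_j$ plus a function of $(\theta_j,\ell_j)$. Hence $\{\re\Lambda_j,\im\Lambda_j\}=108/(5a_j)$, while the elements of different binaries commute. Vary only $\tau$ from $z_0$, and put $C_{ji}=C_{ij}$. Then \eqref{eq:Gamma}, \eqref{eq:RSP} and \eqref{eq:P} yield
\begin{equation}\label{eq:sos}
 \Gamma=-\frac{432\pi}5\sum_j\frac1{a_j}\Big|\sum_{i\neq j}C_{ij}(\tau_i-\tau_j)\Big|^2+O(|\tau|^3).
\end{equation}

\emph{Step 4: $C_{12}\neq0$ for suitable $f_1,f_2$.} Put $\nu_j=e_j+\ii f_j$. At $s=\ii$ we have $Q_j=-2\nu_j$ and $\partial_sQ_j=2\ii\nu_j$. So $C_{12}=-\frac{32}3\ii B_{12}(\nu_1,\nu_2)$.

Suppose a complex quadratic form vanishes at $e+\ii f$ for every unit vector $f\perp e$. Comparing $f$ with $-f$ shows that $e$ and $f$ are orthogonal for the form, and that it takes the same value on both. So it is a multiple of $Q\cdot Q$, and it vanishes on all isotropic vectors. Apply this to each argument of $B_{12}$ in turn. If $C_{12}$ were zero for all $f_1,f_2$, then $B_{12}$ would vanish on all pairs of isotropic vectors. But take $\nu=n+\ii n'$, with $n$ as in \eqref{eq:W} and $n'\perp n$ a unit vector. Then
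\[
 (\nu\cdot\partial_{x_1})^4|x_1-x_2|^{-1}=105\,|x_1-x_2|^{-5}\neq0,
\]
so $B_{12}(\nu,\nu)\neq0$.

Choose $f_1,f_2$ with $C_{12}\neq0$. By \eqref{eq:sos}, $\partial_{\tau_2}^2\Gamma(z_0)<0$, so $\partial_\tau\Gamma$ does not vanish identically on $\{\tau_1=0\}\setminus\Delta$. This set is connected, because $\Delta$ meets $\{\tau_1=0\}$ in finitely many subspaces of codimension $2d-1\geq3$. Since $\Gamma$ is analytic there and independent of $h$, the proposition follows.
\end{proof}

\subsection{The block map after blow-up}

Let $\Omega=\{v:\tau_1=0,\ |v|=\e\}$. Weighted polar coordinates on $\Sigma_\pm$ are given by $c=D_\rho(\omega,u)$ with $\omega\in\Omega$. When $k=2$, the sphere $\Omega$ does not meet $\Delta$.

\begin{thm}\label{thm:log}
Let $d\geq2$ and $N\geq2k\geq4$, and let the masses be arbitrary. Near any SBC orbit, for $\omega$ in any relatively compact open subset of $\Omega\setminus\Delta$ and for small $\rho>0$,
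\begin{equation}\label{eq:main}
 D_\rho^{-1}\,\pib\big(D_\rho(\omega,u)\big)=(\omega,u)+\rho^8A(\rho,\omega,u)+\rho^{18}\log\rho\;L(\rho,\rho^8\log\rho,\omega,u).
\end{equation}
The functions $A$ and $L$ are $C^\infty$ in all their arguments, including at $\rho=0$. The $h_j$-component of $L(0,0,\omega,u)$ is $a_j^{-1}\partial_{\tau_j}\Gamma(\omega,u)$. For every $u$, at least one of these components is non-zero for $\omega$ in an open dense subset of $\Omega$.
\end{thm}

\begin{proof}
Conjugate \eqref{eq:factor} by $D_\rho$, and treat $\rho$ and the rescaled point $\zeta\notin\Delta$ as independent variables. By Proposition~\ref{prop:nf} and Lemmas~\ref{lem:analytic} and~\ref{lem:core}, there are vector fields $Y_\rho$ and $Z_\rho$, smooth in $(\rho,\zeta)$, such that
\[
 D_\rho^{-1}\cT_\rho D_\rho=\mathrm{id}+\rho^8Y_\rho,\qquad D_\rho^*Z=\rho^8Z_\rho,
\]
and
\[
 Y_\rho=\rho^{-8}D_\rho^*X_S+O(\rho^4),\qquad Z_\rho=\rho^{-8}D_\rho^*X_R+O(\rho^4).
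\]
All terms here are smooth by Lemma~\ref{lem:expand}, so the estimates may be differentiated in $\zeta$. Since $[X_R,X_S]=-X_{\{R,S\}}$ and $\Gamma$ does not depend on $h$,
\begin{equation}\label{eq:comm}
 [Z_\rho,Y_\rho]=\rho^2\sum_ja_j^{-1}(\partial_{\tau_j}\Gamma)\,\partial_{h_j}+O(\rho^3).
\end{equation}

For a small independent parameter $\lambda$, put
\[
 J=e^{-\lambda Z_\rho}\circ(\mathrm{id}+\rho^8Y_\rho)\circ e^{\lambda Z_\rho}=\mathrm{id}+\rho^8(e^{\lambda Z_\rho})^*Y_\rho+\rho^{16}J_1 .
\]
Here $J_1$ is smooth in $(\rho,\lambda,\zeta)$ by Taylor's formula. Then
\[
 \partial_\lambda J=\rho^8(e^{\lambda Z_\rho})^*[Z_\rho,Y_\rho]+\rho^{16}\partial_\lambda J_1,
\]
which is divisible by $\rho^{10}$. Integrating in $\lambda$ gives
\[
 J=\mathrm{id}+\rho^8Y_\rho+\rho^{10}\lambda L_1(\rho,\lambda,\zeta),
\]
where $L_1$ is smooth and $L_1(0,0,\cdot)$ is the coefficient of $\rho^2$ in \eqref{eq:comm}.

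The rescaled maps $\Psi_{\pm\rho}$ are smooth in $(\rho,\zeta)$ and differ from the identity by flat terms. Composing with them preserves this form of $J$ and the value of $L_1(0,0,\cdot)$. Setting $\lambda=\rho^8\log\rho$ and $\zeta=(\omega,u)$ proves \eqref{eq:main} for $\Pi$.

It remains to add the last term of \eqref{eq:proj}. After rescaling, it is the product of $\rho^3D_\rho^{-1}(\chi\circ\Pi)$ with the $\tau_1$-component of $\rho^8A+\rho^{18}\log\rho\,L$. The matrix $\rho^3D_\rho^{-1}$ is polynomial in $\rho$, and it equals $\rho^3$ on the $h$-components. So this term has the required form and does not change the $h$-components of $L(0,0,\omega,u)$. The last claim follows from Proposition~\ref{prop:bracket} and the homogeneity of $\Gamma$.
\end{proof}

\subsection{Consequences for regularisation}

For $N=4$ and $d=2$, the first assertion below is the main theorem of \cite{DD2}.

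\begin{corollary}\label{cor:two}
Let $k=2$. Near every SBC orbit the block map is precisely $C^{8/3}$. Its lift to the weighted polar coordinates of $\Sigma_-$ and $\Sigma_+$ is $C^{17,\alpha}$ for every $\alpha<1$, and is not $C^{18}$.
\end{corollary}

\begin{proof}
Formula \eqref{eq:main} holds on the whole of $\Omega$. The operator $\rho\partial_\rho$ preserves smooth functions of $(\rho,\rho^8\log\rho,\omega,u)$. So a derivative of $\pib-\mathrm{id}$ of weight $b$ is $O(\rho^{8-b})$. The derivatives of order at most two therefore tend to $0$ at $v=0$. Those of order three are bounded, except for $\partial_{\tau_2}^3$, which is $O(|\tau_2|^{-1/3})$. Integrating shows that the second derivatives are H\"older with exponent $2/3$. No better exponent holds in any neighbourhood, by Theorem~\ref{thm:order} and the density of $\{\cW_{12}\neq0\}$.

If $(\rho^+,\omega^+,u^+)$ are the polar coordinates of the image, then $\rho^+/\rho$, $\omega^+$ and $u^+$ are smooth functions of the right side of \eqref{eq:main}. That side is $C^{17,\alpha}$. By Theorem~\ref{thm:log}, $\partial_\rho^{18}h^+$ is unbounded as $\rho\to0$.
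\end{proof}

The next corollary uses two classical facts \cite{Lo,BM}. The first is curve selection: a point in the closure of a semianalytic set is the endpoint of an analytic arc that otherwise lies in the set. The second is that a continuous subanalytic function on $[0,1]$ becomes analytic at $0$ after a substitution $\rho=\eta^m$.

\begin{corollary}\label{cor:nores}
Let $k\geq2$, take analytic sections, and let $U$ be any open neighbourhood, in the domain of $\pib$, of a point of an SBC orbit. There is no proper surjective real-analytic map $\Theta:M\to U$, from a manifold with or without corners, such that $\pib\circ\Theta$ is $C^\infty$. Moreover, $\pib|_U$ is not subanalytic.
\end{corollary}

\begin{proof}
Choose $\omega$ such that the $h$-components of $L(0,0,\omega,u^*)$ are not all zero. Transport the smooth curve $\rho\mapsto D_\rho(\omega,u^*)$ to the analytic section. Let $c(\rho)$ be its Taylor polynomial of degree $18$ in analytic coordinates. Since $\pib$ is Lipschitz, \eqref{eq:main} gives
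\begin{equation}\label{eq:arc}
 \pib(c(\rho))=\text{polynomial}+b\,\rho^{18}\log\rho+O(\rho^{18}),\qquad b\neq0 .
\end{equation}
Substitute an analytic function $\rho(\eta)$ that is positive for $\eta>0$ and vanishes to order $m$ at $0$. The result has a non-zero term $\eta^{18m}\log\eta$, so it is not $C^\infty$ at $\eta=0$. In particular $\pib$ is not subanalytic.

Given $\Theta$, consider the semianalytic set $\{(\hat c,\rho):\Theta(\hat c)=c(\rho),\ \rho>0\}$. Since $\Theta$ is proper and onto, this set accumulates at a point with $\rho=0$. Curve selection gives an analytic arc $(\hat c(\eta),\rho(\eta))$ ending there. Then $\pib\circ\Theta\circ\hat c(\eta)=\pib(c(\rho(\eta)))$ is not $C^\infty$, so neither is $\pib\circ\Theta$.
\end{proof}

\begin{remark}
Analyticity of $\Theta$ cannot be dropped. For $k=2$, the substitution $\rho=e^{-1/\eta}$ makes \eqref{eq:main} smooth.
\end{remark}

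A \emph{symmetric sub-problem} is the set $\cP$ of states fixed by a group of symmetries. Each symmetry consists of an orthogonal map of $\R^d$ and a permutation of bodies of equal mass. The following dichotomy covers both the problems of \cite{MS2} and pairwise symmetric problems such as that of \cite{BOYS}.

\begin{corollary}\label{cor:sym}
Let a symmetric sub-problem $\cP$ contain an SBC orbit with $k=2$. If some symmetry in the group exchanges the two binaries, the block map of $\cP$ between analytic sections is analytic. Otherwise it is precisely $C^{8/3}$ near the orbit.
\end{corollary}

\begin{proof}
A symmetry with orthogonal part $O$ permutes the two binaries. It carries $\tau_j$ and $h_j$ along unchanged and applies $\pm O$ to $(e_j,p_j)$. By uniqueness it commutes with the flow of \eqref{eq:ode}.

If some symmetry exchanges the binaries, then $s_1=s_2$ and $r_1=r_2$ on $\cP$. So on $\cP$ the system \eqref{eq:reg}, multiplied by $r_1$, is analytic and has no zeros near the collision. Its transition map is analytic.

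Now suppose that every symmetry preserves each binary. The block map of $\cP$ is $C^{8/3}$ by Corollary~\ref{cor:two}. The group fixes the direction $n$ of $x_1-x_2$, so it commutes with the gradient flow of $\cW_{12}$ on $\Sph^{d-1}\times\Sph^{d-1}$. By Lemma~\ref{lem:regular}, an arbitrarily small move along this flow gives a collision point $z^*$ of $\cP$ with $\cW_{12}\neq0$.

The solution with $z(0)=z^*+\eta\,\partial_{\tau_2}$ lies in $\cP$. Its incoming coordinates $c$ satisfy $\|c-z(0)\|_\rho=O(\rho^4)$, and so $c=z^*+\eta\,\partial_{\tau_2}+O(|\eta|^{4/3})$. Thus $\partial_{\tau_2}$ is tangent to $\cP$, and hence to the transverse intersection $\cP\cap\Sigma_-$. Along a smooth curve in $\cP\cap\Sigma_-$ with this tangent, $\pib$ has order $8/3$ by Theorem~\ref{thm:order}.
\end{proof}

\section{Concluding Remarks}

In the planar 4-body problem, let $\theta_1,\theta_2$ be the angles between the binaries and the line joining them. Then
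\[
 8\cW_{12}=6+10\cos2\theta_1+10\cos2\theta_2+35\cos(2\theta_1+2\theta_2)+3\cos(2\theta_1-2\theta_2).
\]
This polynomial already appears as a factor in the normal form of \cite{DD2}. Formula \eqref{eq:dh} answers the two questions at the end of that paper. The coefficient of the power $8/3$ vanishes exactly when $\cW_{12}=0$ or when the direction of approach does not change the time lag to first order. The first case does occur, for example at $\cos^2\theta_1=\frac13$, $\theta_2=0$. It gains exactly one order.

Two questions are not settled here.
\begin{enumerate}
\item The charts and the functions $A$ and $L$ were obtained from Borel's lemma. Can they be chosen analytic, or does the expansion in $\rho$ and $\rho^8\log\rho$ diverge?
\item For $k\geq3$, Theorem~\ref{thm:log} leaves out the directions in $\Delta$. What replaces \eqref{eq:main} when the partial SBCs are blown up as well?
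\end{enumerate}

\appendix
\section{The Quadrupole Function and the Constant $\gamma$}

\begin{lemma}\label{lem:regular}
For fixed $n$, zero is a regular value of $\cW_{ij}$ on $\Sph^{d-1}\times\Sph^{d-1}$.
\end{lemma}

\begin{proof}
Extend $\cW_{ij}$ to a biquadratic form in $(e_i,e_j)$. At a critical point with value zero, Euler's identity shows that both full gradients vanish. The gradient in $e_i$ gives
\[
 (1-5\beta^2)e_i+(2\mu-10\alpha\beta)e_j+(35\alpha\beta^2-5\alpha-10\beta\mu)n=0 .
\]
Taking scalar products with $n$ and with $e_j$ gives
\[
 2\beta\mu=\alpha(5\beta^2-1),\qquad 3\mu(1-5\beta^2)-15\alpha\beta+35\alpha\beta^3=0 .
\]
Multiply the second equation by $2\beta$ and substitute the first. The result is $\alpha(5\beta^4+3)=0$, so $\alpha=0$. By symmetry $\beta=0$. But then $\cW_{ij}=1+2\mu^2\neq0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:beta}
The finite part of $\int|t|^{4/3}|t+\kappa|^{4/3}\,dt$ is $3\Bet(\frac73,\frac73)\,|\kappa|^{11/3}$.
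\end{lemma}

\begin{proof}
By scaling and reflection, take $\kappa=1$. The interval $[-1,0]$ contributes $\Bet(\frac73,\frac73)$. The integral $\int_0^bt^{4/3}(1+t)^{4/3}dt$ is, for large $b$, a constant plus a series in the non-integer powers $b^{11/3-m}$. Each of the two tails contributes this constant. It is the analytic continuation to $\alpha=\frac43$ of
\[
 \int_0^\infty t^{4/3}(1+t)^\alpha\,dt=\Bet(\tfrac73,-\alpha-\tfrac73),
\]
as one sees by subtracting finitely many terms of the expansion at infinity. So it equals $\Bet(\frac73,-\frac{11}3)$. Since $\sin(11\pi/3)=\sin(4\pi/3)$, Euler's reflection formula gives $\Bet(\frac73,-\frac{11}3)=\Bet(\frac73,\frac73)$.
\end{proof}

\end{document}
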